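\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\title{Sphere-packing and Plotkin bounds\\ for the skew Hamming set-pair problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $((a_i,b_i))_{i=1}^{m}$ be pairs of words of a common length, over any alphabet, with $\dist(a_i,b_i)\geq t+s$ for all $i$ and $\dist(a_i,b_j)\leq t$ for $i<j$. Gao and Zhao showed that $m\leq 2^{t+1}$. We prove that $m$ obeys both the sphere-packing bound and the Plotkin bound for binary codes of length $t+s$ and minimum distance $s$. This determines the order of the maximum for every fixed $s$, its asymptotic value for $s\leq4$, and its exact value for $s\geq1.01t$ (for all $s>t$ under the Hadamard conjecture). We also show that the maximum is not always the size of an optimal code: the two agree for $t\leq4$ and differ for $t=5$, $s\in\{3,4\}$. The upper bounds come from a Tur\'an-type inequality for the ranks of the blocks of a matrix.
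\end{abstract}

\section{Introduction and historical background}

\subsection{Set-pair inequalities}

Put $[m]=\{1,\ldots,m\}$. Suppose that $A_1,\ldots,A_m$ are $a$-element sets, $B_1,\ldots,B_m$ are $b$-element sets, and $A_i\cap B_i=\varnothing$ for all $i$. Bollob\'as \cite{Bollobas} showed that $m\leq\binom{a+b}{a}$ if $A_i\cap B_j\neq\varnothing$ for all $i\neq j$. By work of Lov\'asz \cite{Lovasz}, Frankl \cite{Frankl} and Kalai \cite{Kalai}, the \emph{skew} hypothesis, which concerns only $i<j$, is already enough. F\"uredi \cite{Furedi} extended this to the conditions $|A_i\cap B_i|\leq c$ and $|A_i\cap B_j|\geq c+1$. In these theorems the diagonal and off-diagonal conditions are one unit apart, and the skew and two-sided problems have the same answer.

\subsection{The Hamming-space problem}

For words $x,y\in X^n$ over an alphabet $X$, let $\dist(x,y)$ be the number of coordinates in which they differ. Write
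\[
  V(d,\rho)=\sum_{0\leq i\leq\rho}\binom di,
\]
and let $A(d,s)$ be the largest size of a binary code of length $d$ and minimum distance at least $s$.

In determining the Helly number of Hamming balls, Alon, Jin, and Sudakov \cite{AJS} studied families of $m$ word pairs with $\dist(a_i,b_i)\geq t+s$ for all $i$ and $\dist(a_i,b_j)\leq t$ for all $i\neq j$. With $r=\lfloor(s-1)/2\rfloor$, they proved that
\begin{equation}
  m\leq\frac{2^{t+2r+1}}{V(t+2r+1,r)},
  \label{eq:hamming}
\end{equation}
and they observed that codes give families with $m=A(t+s,s)$. The right side of \eqref{eq:hamming} is the sphere-packing bound for $A(t+s,s)$.

Their proof uses the cross condition in both directions. Gao and Zhao \cite{GaoZhao} answered a question from \cite{AJS} by proving $m\leq2^{t+1}$ under the skew hypothesis. This is the case $s=1$ of \eqref{eq:hamming}. To our knowledge, no better skew bound was known for any $s$, and no two-sided bound of Plotkin type was known.

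\subsection{Our contribution}

We prove \eqref{eq:hamming} for skew families and every $s$. For $s>t$ we prove the Plotkin bound, which is at most $2t+2$ and is attained whenever the required Hadamard matrices exist. We also show that the maximum size stops being exponential in $t$ at $s=(1+o(1))t$. These bounds hold for every alphabet and word length, and they apply in particular to two-sided families.

The results suggest that the skew maximum is always $A(t+s,s)$. We disprove this with a binary example, at the smallest $t$ for which it can fail.

We start from the characteristic-two algebra of Gao and Zhao and replace their scalar kernel by matrix-valued kernels. The resulting block matrices need not be triangular, so the triangular rank argument gives way to an inequality for the total rank of the blocks above the diagonal. Its proof imposes interpolation conditions on polynomial vectors one point at a time, an idea familiar from K\"otter's decoding algorithm \cite{Koetter}. One of our kernels expresses distance as a rank and then compresses generically, as do G\"o\"os, Harms, Imbach, and Sokolov \cite{GHIS}.

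\section{Statement and sharpness}

\begin{definition}[Skew system with a gap]
Let $t\geq0$ and $s\geq1$ be integers. A \emph{skew $(t,s)$-system} over $X$ is a sequence $((a_i,b_i))_{i=1}^{m}$ of pairs of words in $X^n$, for some $n$, such that
\begin{align*}
  \dist(a_i,b_i)&\geq t+s &&\text{for all }i\in[m],\\
  \dist(a_i,b_j)&\leq t   &&\text{for all }1\leq i<j\leq m.
\end{align*}
We write $g(t,s;X)$ for the largest possible $m$.
\end{definition}

Throughout, $|X|\geq2$, and
\[
  r=\lfloor(s-1)/2\rfloor,\qquad \sigma=2r+2.
\]
Thus $\sigma$ is $s$ rounded up to an even number. Note that $g(t,s;X)$ is nonincreasing in $s$.

\begin{theorem}[Sphere-packing and Plotkin bounds]
\label{thm:main}
Let $t\geq0$ and $s\geq1$.
\begin{enumerate}
\item[(a)] We have
\[
  g(t,s;X)\leq\frac{2^{t+2r+1}}{V(t+2r+1,r)}.
\]
Equality holds if $s\leq2$, if $s\in\{3,4\}$ and $t+4$ is a power of two, and if $s\in\{7,8\}$ and $t=16$. As $t\to\infty$, we have $g(t,s;X)=(1+o(1))2^{t+3}/t$ for $s\in\{3,4\}$, and $g(t,s;X)=\Theta_s(2^t/t^r)$ for every fixed $s$.
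\item[(b)] If $\sigma>t$ and $k=\lfloor\sigma/(\sigma-t)\rfloor$, then
\[
  g(t,s;X)\leq2k.
\]
If Hadamard matrices exist of all orders divisible by four up to $4k+4$, then $g(t,s;X)=A(t+s,s)=2k$. This holds unconditionally when $k\leq165$, and in particular when $s\geq1.01t$.
\end{enumerate}
\end{theorem}

\begin{proof}[\textbf{Sharpness}]
Following \cite{AJS}, let $a_1,\ldots,a_m$ be a binary code of length $t+s$ and minimum distance at least $s$, and let $b_i$ be the complement of $a_i$. Then $\dist(a_i,b_j)=t+s-\dist(a_i,a_j)$, so
\begin{equation}
  g(t,s;X)\geq A(t+s,s)=A(t+2r+1,2r+1)=A(t+\sigma,\sigma).
  \label{eq:codes}
\end{equation}
The equalities follow by adding or deleting a parity bit.

The equality cases in (a) come from the whole cube, the Hamming codes and the Golay code. Kabatiansky and Panchenko \cite{KP} proved that $A(d,3)=(1+o(1))2^d/d$. Shortened BCH codes give $A(d,2r+1)\geq2^d/(2d)^r$; see \cite{MS}. These supply the asymptotic lower bounds.

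For (b), Levenshtein's theorem \cite{Levenshtein}, \cite[Chapter~2, \S3]{MS} states that the Plotkin bound $A(t+\sigma,\sigma)\leq2k$ is attained when the listed Hadamard matrices exist. They are known for all orders divisible by four up to $664$ \cite{KTR}. Finally, $s\geq1.01t$ implies $k\leq101$.
\end{proof}

The inequality in \eqref{eq:codes} can be strict. Best, Brouwer, MacWilliams, Odlyzko, and Sloane \cite{BBMOS} proved that $A(8,3)=A(9,4)=20$.

\begin{theorem}[A skew system larger than every code]
\label{thm:example}
We have $g(5,3;X)\geq g(5,4;X)\geq21$.
\end{theorem}

\begin{proof}
The following table defines sets $U_i\subseteq[6]$ and $S_i,T_i\subseteq[8]$, written as strings of digits.
\[
\begin{array}{r|lll@{\qquad\qquad}r|lll}
 i&U_i&S_i&T_i& i&U_i&S_i&T_i\\ \hline
 1&\varnothing&\varnothing&123 & 11&45&12&5\\
 2&123456&\varnothing&123 & 12&15&47&1\\
 3&135&1&78 & 13&1256&27&4\\
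 4&356&2&18 & 14&12&23&7\\
 5&235&3&12 & 15&23&26&3\\
 6&256&4&23 & 16&1346&26&8\\
 7&245&5&34 & 17&2346&12&6\\
 8&246&6&45 & 18&34&13&2\\
 9&124&7&56 & 19&1236&13&2\\
 10&146&8&67 & 20&6&123&\varnothing\\
 &&& & 21&12345&123&\varnothing
\end{array}
\]
Identify sets with indicator vectors, and define words in $\{0,1\}^{6+8}$ by
\[
  a_i=(U_i,S_i),\qquad b_i=([6]\setminus U_i,T_i).
\]
In every row, $S_i\cap T_i=\varnothing$ and $|S_i|+|T_i|=3$. Hence
\[
  \dist(a_i,b_j)=9-\Delta_{ij}-2|S_i\cap T_j|,
  \qquad
  \Delta_{ij}=|U_i\mathbin{\triangle}U_j|+|S_j|-|S_i|,
\]
and in particular $\dist(a_i,b_i)=9$.

The sets $U_i$ are distinct, $|S_i|$ is nondecreasing in $i$, and $|U_i|\equiv|S_i|\pmod2$. Thus $\Delta_{ij}$ is positive and even for $i<j$. To obtain $\dist(a_i,b_j)\leq5$, it suffices to check that $S_i\cap T_j\neq\varnothing$ when $\Delta_{ij}=2$.

Call $|S_i|$ the layer of $i$. We have $\Delta_{ij}=2$ exactly when $i,j$ are in the same layer and $|U_i\mathbin{\triangle}U_j|=2$, or in consecutive layers and $|U_i\mathbin{\triangle}U_j|=1$. Within layer $0$ and within layer $3$, the symmetric difference has size $6$. Between layers $0$ and $1$, and between layers $2$ and $3$, it always has size $3$. The remaining pairs with $\Delta_{ij}=2$ are as follows.
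\begin{itemize}
\item Within layer $1$, they are the pairs $3\leq i<j\leq10$ with $j-i\leq2$. For these, $S_i\subseteq T_j$.
\item Between layers $1$ and $2$, they are $(3,12)$, $(5,15)$, $(6,13)$, $(7,11)$, $(8,17)$, $(9,14)$ and $(10,16)$. For these, $S_i=T_j$.
\item Within layer $2$, they are given by
\[
\begin{array}{c|ccccccc}
 i&11&12&13&14&15&16&17\\ \hline
 j&12,18&13,14&14,19&15,19&17,18,19&17,18,19&18,19
\end{array}
\]
For these, $T_j\subseteq S_i$.
\end{itemize}
The $21$ pairs therefore form a skew $(5,4)$-system.
\end{proof}

All the sets $U_i$ except $U_{16}$ come from rows of $\pm(C\pm I)$, where $C$ is a symmetric conference matrix of order six. Such rows also underlie the codes of Sloane and Seidel \cite{SloaneSeidel}.

\begin{corollary}
For $t\leq5$, we have $g(t,s;X)=A(t+s,s)$ if and only if $(t,s)\notin\{(5,3),(5,4)\}$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} gives equality when $s\leq2$, and also when $\sigma>t$, since then $k\leq t+1\leq6$. The remaining cases have $s\in\{3,4\}$ and $t\in\{4,5\}$. For $t=4$ the Hamming code attains the bound in Theorem~\ref{thm:main}(a). For $t=5$ apply Theorem~\ref{thm:example}.
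\end{proof}

The sphere-packing bound is still exponential in $t$ when $s=t$. Our last result locates the true transition.

\begin{theorem}[Threshold for exponential growth]
\label{thm:threshold}
Let $s=s(t)$ and $t\to\infty$. Then $g(t,s;X)=2^{o(t)}$ if and only if $\liminf s/t\geq1$.
\end{theorem}

It remains to prove the two upper bounds in Theorem~\ref{thm:main}, and Theorem~\ref{thm:threshold}.

\section{The characteristic-two block kernels}

Fix a skew $(t,s)$-system in $X^n$, and let $\Sigma$ be the finite set of symbols that it uses. Let $K_0$ be an infinite field of characteristic two, and fix an injection $c:\Sigma\to K_0$. For $a,b\in\Sigma^n$, put
\[
  D=\{k\in[n]:a_k\neq b_k\},\qquad \alpha_k=c(a_k)+c(b_k).
\]
Then $\alpha_k\neq0$ exactly when $k\in D$. We write $\one[\,\cdot\,]$ for the indicator of a condition.

\subsection{A kernel for intersections of balls}

Set $d=t+s$. We recall the encoding of \cite{GaoZhao}. Let $K$ be obtained from $K_0$ by adjoining independent variables $z_{k,p}$, for $k\in[n]$ and $p\in[d]$, and put
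\[
  \mathcal A=K[e_1,\ldots,e_d]/(e_1^2,\ldots,e_d^2),\qquad
  u_k=\sum_{p=1}^{d}z_{k,p}e_p,\qquad
  P(x)=\prod_{k=1}^{n}\bigl(1+c(x_k)u_k\bigr).
\]
The algebra $\mathcal A$ has the $2^d$ monomials $e_S=\prod_{p\in S}e_p$ as a basis. Let $\tau:\mathcal A\to K$ give the coefficient of $e_{[d]}$. In characteristic two every linear form in $\mathcal A$ has square zero, so
\begin{equation}
  P(a)P(b)=\prod_{k\in D}(1+\alpha_ku_k).
  \label{eq:product}
\end{equation}

Fix an integer $0\leq\rho\leq d$, and let $\mathcal B=\{S\subseteq[d]:|S|\leq\rho\}$. Define a square matrix of order $V(d,\rho)$ by
\[
  G(a,b)=\Bigl(\tau\bigl(e_SP(a)\cdot e_TP(b)\bigr)\Bigr)_{S,T\in\mathcal B}.
\]
For $\rho=0$ this is the kernel of Gao and Zhao. For $0\leq q\leq d$, let
\[
  I(d,\rho,q)=\bigl|\{U\subseteq[d]:|U|\leq\rho,\ |U\mathbin{\triangle}Z|\leq\rho\}\bigr|,
  \qquad\text{where }Z\subseteq[d],\ |Z|=q.
\]
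This is the size of the intersection of two balls of radius $\rho$ in $\{0,1\}^d$ with centers at distance $q$.

The function $I$ is nonincreasing in $q$. To see this, take $p\notin Z$. For $U\not\ni p$, put $x=|U|$ and $y=|U\mathbin{\triangle}Z|$. When $p$ is added to $Z$, the joint contribution of $U$ and $U\cup\{p\}$ changes from
$\one[x\leq\rho]\one[y\leq\rho]+\one[x<\rho]\one[y<\rho]$ to
$\one[x\leq\rho]\one[y<\rho]+\one[x<\rho]\one[y\leq\rho]$. It thus decreases by $\one[x=y=\rho]$.

\begin{lemma}[Ball kernel]
\label{lem:ball}
Let $a,b\in\Sigma^n$.
\begin{enumerate}
\item[(i)] If $\dist(a,b)\geq t+s$, then $G(a,b)$ is nonsingular.
\item[(ii)] If $\dist(a,b)\leq t$, then $\rank G(a,b)\leq I(d,\rho,s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The determinant of $G(a,b)$ is a polynomial over $K_0$ in the $z_{k,p}$, so one nonsingular specialization suffices. Choose distinct $k_1,\ldots,k_d\in D$. Set $z_{k_p,p}=\alpha_{k_p}^{-1}$ for $p\in[d]$, and set all other variables to zero. Then \eqref{eq:product} becomes $\prod_{p=1}^d(1+e_p)$, and the $(S,T)$ entry becomes
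\[
  \one[S\cap T=\varnothing]=\sum_{U\in\mathcal B}\one[U\subseteq S]\,\one[U\subseteq T].
\]
The equality holds because the sum is $2^{|S\cap T|}$ and the characteristic is two. The specialized matrix is therefore $YY^{\mathsf T}$, where $Y=(\one[U\subseteq S])_{S,U\in\mathcal B}$. When $\mathcal B$ is ordered by size, $Y$ is triangular with unit diagonal.

(ii) Put $h=|D|\leq t$. The forms $\alpha_ku_k$, $k\in D$, are linearly independent over $K$, since $h\leq d$ and the $z_{k,p}$ are independent variables. Call them $e'_1,\ldots,e'_h$, and extend them to a basis $e'_1,\ldots,e'_d$ of the linear forms. Each $e'_p$ has square zero, so $e_p\mapsto e'_p$ defines a graded automorphism of $\mathcal A$. This automorphism preserves the span of $\{e_S:S\in\mathcal B\}$ and multiplies $e_{[d]}$ by a nonzero scalar. Hence $G(a,b)$ has the same rank as the matrix with entries
\[
  G'_{S,T}=\tau\Bigl(e_Se_T\prod_{p=1}^{h}(1+e_p)\Bigr),\qquad S,T\in\mathcal B.
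\]
Let $Z=[d]\setminus[h]$. The entry $G'_{S,T}$ is $1$ if $S\cap T\cap[h]=\varnothing$ and $T\cap Z=Z\setminus S$, and is $0$ otherwise. Applying the identity from (i) on $[h]$ gives
\[
  G'_{S,T}=\sum_{U\subseteq[d]}
  \one\bigl[U\cap[h]\subseteq S,\ U\cap Z=S\cap Z\bigr]\,
  \one\bigl[U\cap[h]\subseteq T,\ Z\setminus U=T\cap Z\bigr].
\]
Each $U$ contributes a matrix of rank at most one. The first indicator forces $U\subseteq S$, and the second forces $U\mathbin{\triangle}Z\subseteq T$. So only sets $U$ with $|U|\leq\rho$ and $|U\mathbin{\triangle}Z|\leq\rho$ contribute. Since $|Z|=d-h\geq s$, the rank is at most $I(d,\rho,d-h)\leq I(d,\rho,s)$.
\end{proof}

\subsection{A kernel with a parity check}

For binary words, an odd gap can be raised to an even one by appending a parity bit. The next lemma achieves the same effect for every alphabet by passing to matrices.

\begin{lemma}[Parity kernel]
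\label{lem:parity}
Over some infinite field there are square matrices $E_i,F_i$ $(i\in[m])$ of order $t+\sigma$ such that every $E_i+F_i$ is nonsingular and $\rank(E_i+F_j)\leq t$ for $i<j$.
\end{lemma}

\begin{proof}
For $x\in\Sigma^n$, let $c(x)$ be the column vector with entries $c(x_k)$. Define matrices of order $n+1$ over $K_0$ by
\[
  Q(x)=\begin{pmatrix}0&c(x)^{\mathsf T}\\ c(x)&\operatorname{diag}\bigl(c(x_k)^2\bigr)\end{pmatrix},
  \qquad
  J=\begin{pmatrix}t&0\\0&0\end{pmatrix},
\]
where $t$ is read modulo two. Squaring is additive in $K_0$, so
\[
  Q(a)+Q(b)+J=\begin{pmatrix}t&\alpha^{\mathsf T}\\ \alpha&\operatorname{diag}(\alpha_k^2)\end{pmatrix}.
\]
Delete the zero rows and columns indexed by $[n]\setminus D$. The remaining diagonal block is invertible, and its Schur complement is the scalar $t+\sum_{k\in D}\alpha_k^2/\alpha_k^2=t+|D|$ in $K_0$. Thus the rank of $Q(a)+Q(b)+J$ is the least integer that is at least $\dist(a,b)$ and congruent to $t$ modulo two. For $(a,b)=(a_i,b_j)$, this rank is at most $t$ if $i<j$, and at least $t+\sigma$ if $i=j$.

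Let $Y$ and $Y'$ be $(t+\sigma)\times(n+1)$ and $(n+1)\times(t+\sigma)$ matrices of independent variables. Over the field that their entries generate over $K_0$, put
\[
  E_i=YQ(a_i)Y',\qquad F_j=Y\bigl(Q(b_j)+J\bigr)Y'.
\]
The rank bound for $i<j$ is inherited. For each $i$, some specialization of $Y$ and $Y'$ selects a nonsingular submatrix of order $t+\sigma$ from $Q(a_i)+Q(b_i)+J$. Hence $\det(E_i+F_i)\neq0$.
\end{proof}

\section{The block rank argument}

For blocks of order one, the next lemma follows from Tur\'an's theorem, because a matrix of rank $N$ has no nonsingular triangular submatrix of order $N+1$. We need it for blocks of any order.

\begin{lemma}[Block Tur\'an inequality]
\label{lem:turan}
Let $M=(M_{ij})_{i,j\in[m]}$ be a matrix over an infinite field $K$, with blocks $M_{ij}$ of size $v\times v$, where $v\geq1$. Suppose that $\rank M\leq N$ and that every $M_{ii}$ is nonsingular. Then, for every integer $L\geq0$,
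\begin{equation}
  \sum_{i<j}\rank M_{ij}\geq Lmv-N\binom{L+1}{2}.
  \label{eq:turan}
\end{equation}
Consequently,
\begin{equation}
  mv+2\sum_{i<j}\rank M_{ij}\geq\frac{m^2v^2}{N}.
  \label{eq:quadratic}
\end{equation}
\end{lemma}

\begin{proof}
Factor $M_{ij}=R_iC_j$, with $R_i$ of size $v\times N$ and $C_j$ of size $N\times v$. Choose distinct $\xi_1,\ldots,\xi_m\in K$. For $j\in[m]$ and $\ell\geq1$, let
\[
  \lambda_{j,\ell}=\dim\bigl\{R_jf(\xi_j):f\in K[y]^N,\ \deg f<\ell,\ R_if(\xi_i)=0\text{ for all }i<j\bigr\}.
\]
The vectors $f\in K[y]^N$ of degree less than $\ell$ form a space of dimension $N\ell$. Impose on it the conditions $R_jf(\xi_j)=0$ for $j=1,\ldots,m$ in turn. The $j$th step lowers the dimension by $\lambda_{j,\ell}$, so
\begin{equation}
  \sum_{j=1}^{m}\lambda_{j,\ell}\leq N\ell.
  \label{eq:upper}
\end{equation}

Now fix $j$. Put $W_0=0$, and for $\ell\geq1$ put
\[
  W_\ell=\bigl\{w\in K[y]^v:\deg w<\ell,\ M_{ij}w(\xi_i)=0\text{ for all }i<j\bigr\}.
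\]
Since $\xi_j\neq\xi_i$ for $i<j$, the kernel of the evaluation map $w\mapsto w(\xi_j)$ on $W_\ell$ is $(y-\xi_j)W_{\ell-1}$. Its image therefore has dimension $\dim W_\ell-\dim W_{\ell-1}$.

For $w\in W_\ell$, the vector $f=C_jw$ satisfies the conditions in the definition of $\lambda_{j,\ell}$, and $R_jf(\xi_j)=M_{jj}w(\xi_j)$. As $M_{jj}$ is nonsingular, we get $\lambda_{j,\ell}\geq\dim W_\ell-\dim W_{\ell-1}$. Summing over $\ell$, and counting the linear conditions that define $W_L$, gives
\begin{equation}
  \sum_{\ell=1}^{L}\lambda_{j,\ell}\geq\dim W_L\geq Lv-\sum_{i=1}^{j-1}\rank M_{ij}.
  \label{eq:lower}
\end{equation}
Sum \eqref{eq:lower} over $j$ and \eqref{eq:upper} over $\ell\in[L]$ to obtain \eqref{eq:turan}.

Finally, write $mv=(L+\theta)N$ with $L$ an integer and $0\leq\theta<1$. By \eqref{eq:turan}, the left side of \eqref{eq:quadratic} is at least $N(L^2+2L\theta+\theta)\geq N(L+\theta)^2$.
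\end{proof}

\begin{lemma}[Ball inequality]
\label{lem:master}
Let $d=t+s$ and $0\leq\rho\leq d$. Every skew $(t,s)$-system of size $m\geq1$ satisfies
\[
  V(d,\rho)+(m-1)I(d,\rho,s)\geq\frac{m\,V(d,\rho)^2}{2^d}.
\]
\end{lemma}

\begin{proof}
Take $M_{ij}=G(a_i,b_j)$. The entries of $M$ are the values of the bilinear form $(x,y)\mapsto\tau(xy)$ on the elements $x=e_SP(a_i)$ and $y=e_TP(b_j)$ of $\mathcal A$. Hence $\rank M\leq2^d$. By Lemma~\ref{lem:ball}, the diagonal blocks are nonsingular and $\rank M_{ij}\leq I(d,\rho,s)$ for $i<j$. Apply \eqref{eq:quadratic} and divide by $m$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
(a) A skew $(t,s)$-system is also a skew $(t,2r+1)$-system. Two balls of radius $r$ with centers at distance $2r+1$ are disjoint. So Lemma~\ref{lem:master}, with gap $2r+1$ and $\rho=r$, gives
\[
  m\,V(t+2r+1,r)\leq2^{t+2r+1}.
\]

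(b) Suppose that a system with $m=2k+1$ pairs exists. Put $v=t+\sigma$, and take $M_{ij}=E_i+F_j$ from Lemma~\ref{lem:parity}. The block matrices $(E_i)_{i,j}$ and $(F_j)_{i,j}$ each have rank at most $v$, so $\rank M\leq2v$. Inequality \eqref{eq:turan} with $N=2v$ and $L=k$ yields
\[
  k(2k+1)t\geq k(2k+1)v-k(k+1)v=k^2(t+\sigma).
\]
Since $k\geq1$, this is equivalent to $(k+1)(\sigma-t)\leq\sigma$, which contradicts the definition of $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Let $H$ be the binary entropy function, and put
\[
  \Lambda(\gamma)=1-H\bigl(\tfrac12-\gamma\bigr)
  =\frac1{\ln2}\sum_{p\geq1}\frac{(2\gamma)^{2p}}{2p(2p-1)},
  \qquad 0\leq\gamma\leq\tfrac12.
\]
We use the standard estimate $V(d,\rho)/2^d=2^{-\Lambda(\gamma)d+o(d)}$, valid when $\rho/d\to\frac12-\gamma$.

Suppose that $s\leq(1-\eta)t$ for a fixed $\eta>0$ and infinitely many $t$. For these $t$, the ratio $s/(t+s)$ is bounded below $1/2$ by a fixed margin. By \eqref{eq:codes} and the Gilbert--Varshamov bound, $g(t,s;X)\geq2^{t+s}/V(t+s,s-1)=2^{\Omega(t)}$.

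For the converse, fix $0<\gamma<1/4$. The series shows that $\Lambda(2\gamma)>4\Lambda(\gamma)$. By continuity, there is $\delta\in(0,1/2)$ with
\begin{equation}
  (1-\delta)\,\Lambda\Bigl(\frac{\gamma}{1-\delta}\Bigr)>2\Lambda(\gamma).
  \label{eq:entropy}
\end{equation}
Put $s_0=\lfloor\delta t/(1-\delta)\rfloor$, $d=t+s_0$ and $\rho=\lfloor(\frac12-\gamma)d\rfloor$. Write $V=V(d,\rho)$ and $I=I(d,\rho,s_0)$.

Consider two words of $\{0,1\}^d$ at distance $s_0$. A word within distance $\rho$ of both differs from them in at most $\rho-s_0/2$ of the $t$ coordinates on which they agree. Hence $I\leq2^{s_0}V(t,\rho-s_0/2)$. Since $t/d\to1-\delta$ and $(\rho-s_0/2)/t\to\frac12-\gamma/(1-\delta)$, inequality \eqref{eq:entropy} gives
\[
  \frac{I}{2^d}\leq2^{-(1-\delta)\Lambda(\gamma/(1-\delta))d+o(d)}
  \leq\frac12\Bigl(\frac{V}{2^d}\Bigr)^2
\]
for large $t$. Lemma~\ref{lem:master} now shows that
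\[
  g(t,s_0;X)\leq2^{d+1}/V\leq2^{2\Lambda(\gamma)t+o(t)}.
\]
If $\liminf s/t\geq1$, then $s\geq s_0$ for large $t$, so the same bound holds for $g(t,s;X)$. Letting $\gamma\to0$ proves that $g(t,s;X)=2^{o(t)}$.
\end{proof}

\begin{remark}
We have not determined $g(t,s;X)$ for all parameters. The first open cases are $t=5$, $s\in\{3,4\}$, where our results give $21\leq g(t,s;X)\leq28$. We do not know whether the inequality in \eqref{eq:codes} is strict infinitely often, or whether the bound in Theorem~\ref{thm:main}(a) is asymptotically exact for each fixed $s\geq5$. The example in Theorem~\ref{thm:example} uses the order of the pairs, so it does not decide whether the two-sided maximum always equals $A(t+s,s)$.
\end{remark}

\section*{Declaration on the use of generative AI}

This paper, including its proofs, was produced by a generative AI system. No proof relies on a computer calculation.

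\end{document}
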